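# The critical parameter of interlacement percolation in high dimension: an expansion to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_*$ be the critical level for percolation of the vacant set of random interlacements on $\mathbb Z^d$. Sznitman [*Ann. Probab.* **39** (2011) 70–103] proved that $u_*\sim\log d$ as $d\to\infty$, and asked whether the density of the vacant set at level $u_*$ is equivalent to $1/(2d)$. We show that it is. More generally, we prove that $u_*$ has an asymptotic expansion to all orders in $1/(2d)$, whose coefficients are rational polynomials in $\log 2d$, and we compute its first terms.

## 0. Introduction

The vacant set of random interlacements is a percolation model with polynomially decaying correlations, introduced in [13] to describe the sites that a long random walk leaves unvisited. Its phase transition is known to be sharp [4], but the location of the transition is understood only roughly, even in high dimension. This article determines it up to an arbitrary inverse power of the dimension.

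We first recall the model. For $d\ge3$ and $u>0$, one considers a Poisson process of doubly infinite nearest-neighbor trajectories in $\mathbb Z^d$, with intensity proportional to $u$. The vacant set $\mathcal V^u$ consists of the sites that no trajectory visits. Its law is determined by
$$\mathbb P[A\subseteq\mathcal V^u]=e^{-u\operatorname{cap}(A)},\qquad A\subset\mathbb Z^d\text{ finite}.\tag{0.1}$$
By [13] and [12], there is $u_*\in(0,\infty)$ such that $\mathcal V^u$ almost surely has an infinite component when $u<u_*$, and almost surely has none when $u>u_*$.

Sznitman proved in [14, 15] that
$$\lim_{d\to\infty}u_*/\log d=1.\tag{0.2}$$
This identifies the critical density $\mathbb P[0\in\mathcal V^{u_*}]$ up to a factor $d^{o(1)}$. In Remark 4.1(2) of [15] he asked whether this density is equivalent to $1/(2d)$, as it is for Bernoulli percolation. To our knowledge, (0.2) has remained the most precise result. Our main theorem is the following.

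**Theorem 0.1.** *There are polynomials $Q_k$, $k\ge1$, with rational coefficients and $\deg Q_k\le k$, such that for every $K\ge1$, as $d\to\infty$,*
$$u_*=\log 2d+\sum_{k=1}^{K-1}\frac{Q_k(\log 2d)}{(2d)^k}+O\Big(\Big(\frac{\log d}{d}\Big)^K\Big).\tag{0.3}$$
*The first two are $Q_1(t)=3t-\frac52$ and $Q_2(t)=12t-\frac{97}8$.*

In particular, the question of [15] has a positive answer.

**Corollary 0.2.**
$$\mathbb P[0\in\mathcal V^{u_*}]=\frac1{2d}\Big(1-\frac{2\log 2d-5/2}{2d}+O\Big(\frac{\log^2d}{d^2}\Big)\Big).$$

On the $2d$-regular tree the critical level is $\frac{2d(2d-1)}{(2d-2)^2}\log(2d-1)$; see Teixeira [16]. By (0.3), $u_*$ is smaller than this by $\frac3{4d}(1+o(1))$.

For Bernoulli bond percolation, an expansion to all orders was obtained by van der Hofstad and Slade [7]. For site percolation, three terms were obtained by Heydenreich and Matzke [6]. Both works use the lace expansion, which relies on independence and on the BK inequality. The analogue of (0.2) for level sets of the Gaussian free field is due to Drewitz and Rodriguez [3].

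Let us comment on the proof. The expected number of vacant paths is too large to detect $u_*$ precisely, because short cycles multiply the paths that join two given points. We count only those vacant paths that cannot be improved by a short vacant detour. Over lengths polynomial in $d$, their weights are governed by a Markov chain with bounded memory, which defines a growth rate $\lambda(u)$. We show that $u_*$ is located by the equation $\lambda(u)=1$, up to an error as small as we like.

If $\lambda\le1-d^{-K}$, a first moment bound at a polynomial scale initiates the renormalization scheme of [15]. Bounding vacant crossings through the capacity of paths is an idea that also appears in Ráth [11]. If $\lambda\ge1+d^{-K}$, we use a second moment argument over random paths, in the tradition of [2, 8, 1]. The key point is that two of our paths cannot separate and then meet again quickly. Renewed encounters are therefore unlikely enough to compensate for the small margin $d^{-K}$.

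The article is organized as follows. Section 1 contains notation and random walk estimates. Section 2 introduces the path weights and decouples them, and Section 3 constructs the Markov chain. Sections 4 and 5 give the upper and the lower bound on $u_*$. Section 6 proves Theorem 0.1, except for the values of $Q_1$ and $Q_2$, which are computed in the Appendix.

Constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, are positive, independent of $d$, and may change from line to line. From Section 2 on they may depend on $K$. Any further dependence is displayed, as in $C(a)$. All statements are made for $d$ large enough in terms of these parameters.

## 1. Notation and random walk estimates

We write
$$D=2d,\qquad \delta=(\log d)/d.$$
Distances refer to the $\ell^1$-norm $|\cdot|$, the closed balls are $B(x,r)$, and $\#A$ is the cardinality of $A$. Note that $\#B(x,r)\le(D+1)^r$.

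A path $\gamma=(\gamma_0,\dots,\gamma_n)$ makes $|\gamma|=n\ge0$ nearest-neighbor steps, and $\gamma[i,j]=(\gamma_i,\dots,\gamma_j)$. It is *induced* if $|\gamma_i-\gamma_j|\ge2$ whenever $|i-j|\ge2$. We often identify a self-avoiding path with its range.

Let $p_n(x)$ be the transition probability of simple random walk, and $g(x)=\sum_np_n(x)$. With $G_A=(g(x-y))_{x,y\in A}$, one has
$$\operatorname{cap}(A)=\langle1,G_A^{-1}1\rangle\ge(\#A)^2/\langle1,G_A1\rangle.$$

**Lemma 1.1.** *Let $a\ge1$ be an integer.*

(i) *There are at most $C(n)d^{(n-|x|)/2}$ paths with $n$ steps from $0$ to $x$.*

(ii) *$\sum_{n\ge r}\sup_xp_n(x)\le(dr)^{-a}$ for $r\ge C(a)$.*

(iii) *$g(0)=1+D^{-1}+3D^{-2}+O(d^{-3})$, $\ g(e_1)=g(0)-1$, $\ g(e_1+e_2)=2D^{-2}+O(d^{-3})$, and $g(x)\le Cd^{-\min(|x|,3)}$ for all $x$.*

(iv) *If $\#A\le a$, then $\operatorname{cap}(A)=\#A+O(a^2/d)$. For a fixed finite $A\subset\mathbb Z^k\subset\mathbb Z^d$, the capacity has an asymptotic expansion in powers of $1/D$ with rational coefficients.*

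(v) *If $\#A\le d^a$, then $\operatorname{cap}(A)\ge(1-C(a)d^{-1/4})\,\#A$.*

*Proof.* The steps of a path from $0$ to $x$ consist of $|x|$ prescribed steps and $(n-|x|)/2$ pairs of opposite steps. This gives (i).

Since $\sup_xp_n(x)$ is nonincreasing in $n$, it is at most $C(j)d^{-j}$ for $n\ge2j$. The number of steps made in the first $k$ coordinates is binomial with parameters $n$ and $k/d$. Projecting on these coordinates gives $\sup_xp_n(x)\le C(k)(d/n)^{k/2}$. The geometric mean of the two bounds, with $k=4b$ and $j=4b+2$, is $C(b)d^{-b-1}n^{-b}$. Taking $b=a+1$ yields (ii).

By (ii), a bounded number of terms of the series for $g$ determine it up to any given power of $1/d$. Then (iii) follows from (i) and a direct count. For fixed $n$ and $x$, the number of paths in (i) is a polynomial in $d$ with rational coefficients. So (iv) follows by expanding $G_A^{-1}$ around the identity.

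For (v), the spectral theorem gives a probability measure $\rho$ on $[-1,1]$ with $\sum_{x,y\in A}p_n(x-y)=\#A\int t^n\,d\rho$. By (i), $\int t^{4a}d\rho\le C(a)d^{a}d^{-2a}$, so $\int|t|\,d\rho\le C(a)d^{-1/4}$. We use this for $1\le n<C(a)$, and (ii) for larger $n$. It follows that $\langle1,G_A1\rangle\le(1+C(a)d^{-1/4})\#A$. ∎

The interlacement at level $u$ is a Poisson process $\omega$ with intensity $u\nu$, where $\nu$ is the measure on trajectories modulo time shift constructed in Theorem 1.1 of [13]. We use two consequences of the construction. The trajectories meeting $A$ have $\nu$-measure $\operatorname{cap}(A)$. The restriction of $\nu$ to the trajectories visiting $x$ is bounded by the law $P_x^\pm$ of two-sided simple random walk from $x$. Hence, for disjoint $A,A'$,
$$0\le\operatorname{cap}(A)+\operatorname{cap}(A')-\operatorname{cap}(A\cup A')\le2\sum_{x\in A,\,y\in A'}g(x-y).\tag{1.1}$$

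We write $\mathbb P^A=\mathbb P[\,\cdot\mid A\subseteq\mathcal V^u]$. Under $\mathbb P^A$, the process $\omega$ is Poisson, with intensity $u\nu$ restricted to the trajectories avoiding $A$. An event is *increasing* if it is preserved when trajectories are added. For any Poisson process, increasing events are positively correlated (the FKG inequality; [10], Theorem 20.4).

We take the following finite-size criterion from [15].

**Proposition 1.2.** *Let $a\ge1$ be an integer and $0<u\le d/2$. If the probability that $\mathcal V^u$ connects $0$ to $\{|x|\ge d^a\}$ is at most $e^{-d^2}$, then $u_*\le u+d^{-d/4}$.*

*Proof.* Proposition 2.3 of [15], with (2.13), (2.18) and (2.45) there, gives the following for suitable absolute constants $C_0,C$. Let $L_0\ge d$ and $r_0\ge1$ be integers, $\widehat L_0=(\sqrt d+2)L_0$, $\ell_0=100d$, and $K_0>\log2$. There is a level $u_\infty$ with
$$u\le u_\infty\le u\exp\{4r_0(C/\sqrt d)^{d-2}\}$$
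and the following property. Suppose that
$$\max\{u_\infty(\widehat L_0/\sqrt d)^{d-2},e^{K_0}\}\le(\sqrt d/C)^{r_0(d-2)/2}.$$
Suppose also that $\mathcal V^u$ connects $[0,L_0)^d$ to the interior boundary of the centered Euclidean ball of radius $\widehat L_0$ with probability at most $e^{-K_0}$. Then, with $L_n=\ell_0^nL_0$, the set $\mathcal V^{u_\infty}$ connects $[0,L_n)^d$ to the interior boundary of $[-L_n,2L_n)^d$ with probability at most
$$(C_0\ell_0)^{2(d-1)(2^n-1)}e^{-(K_0-\log2)2^n}.$$

Take $L_0=d^a$, $r_0=8(a+2)$ and $e^{K_0}=4(C_0\ell_0)^{2(d-1)}$. The first hypothesis holds for large $d$. The connection in the second has probability at most $d^{ad}e^{-d^2}\le e^{-K_0}$. The last display is at most $2^{-2^n}$, so $u_*\le u_\infty\le u+d^{-d/4}$. ∎

## 2. Vacant paths without short bypasses

In this section we define the weight of a path, and show that weights are almost multiplicative. From now on $K\ge1$ is fixed and $|u-\log D|\le1$. All estimates are uniform in such $u$. We set
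$$m=d^{2K+2},\quad R=12K+18,\quad \Lambda_x=B(x,R),\quad \psi(z)=\log d\sum_{x\in\Lambda_0,\,y\in\Lambda_z}g(x-y)^{1/2}.$$
By Lemma 1.1(ii), $\psi(z)\le(d|z|)^{-a}$ for $|z|\ge C(a)$. We can therefore fix an integer $L\ge2R$, depending only on $K$, such that $\psi(z)\le m^{-5}|z|^{-10}$ for $|z|>L$. We then set
$$T=40(K+1)+10L,\qquad M=10(K+2)T^2.$$
The interaction of two disjoint sets is measured by
$$I(A,A')=\sum_{x\in A,\,y\in A'}\big(\delta\,1_{\{|x-y|\le L\}}+\psi(x-y)1_{\{|x-y|>L\}}\big).$$

A finite set $A$ is *sparse* if $\#(A\cap B(z,L))\le M+2$ and $\#(A\cap B(z,r))\le8mr$ for all $z$ and all $r\ge1$. Summing over dyadic annuli, we find for such $A$ and any $z$ that
$$\sum_{x\in A,\,|x-z|>r}\psi(x-z)\le\begin{cases}Cm^{-4}r^{-9},&r\ge L,\\ d^{-a},&r\ge C(a),\end{cases}\qquad\sum_{x\in A\setminus\{z\}}g(x-z)\le\frac Cd.\tag{2.1}$$

A path $\gamma$ is *good* if it is induced, $|\gamma|\le m$, and $|\gamma_i-\gamma_j|>2L$ whenever $|i-j|\ge T$. A good path is sparse, and its subpaths are good. A finite set is *linear* if its connected components are induced paths. By a subpath of a linear set we mean a subpath of one of its components.

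Let $\pi,\sigma$ be self-avoiding paths with the same pair of endpoints and different ranges. We write $\pi\prec\sigma$ if $|\pi|<|\sigma|$, or if $|\pi|=|\sigma|$ and the lexicographically first point of the symmetric difference lies on $\pi$. This is a total order on the ranges of such paths, and it is invariant under translations. A *bypass* of an induced path $\sigma$ with $1\le|\sigma|\le T$ is a path $\pi\prec\sigma$ with $|\pi|\le R$.

For $A$ linear and $x\in A$, let $\mathcal B_x(A)$ be the event that some subpath of $A$ with endpoint $x$ has a bypass contained in $\mathcal V^u$. This event is decreasing and depends only on the trajectories meeting $\Lambda_x$. We define
$$\mathcal N(A)=\bigcap_{x\in A}\mathcal B_x(A)^c,\qquad\mathcal E(A)=\{A\subseteq\mathcal V^u\}\cap\mathcal N(A),\qquad W(A)=\mathbb P[\mathcal E(A)].$$
Thus $W(A)=e^{-u\operatorname{cap}(A)}\mathbb P^A[\mathcal N(A)]$, and $\mathcal E(A)\subseteq\mathcal E(A')$ when $A'\subseteq A$.

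An *excursion* from a set $\Gamma$ is a self-avoiding path between two distinct points of $\Gamma$, with $s\ge1$ interior points, all outside $\Gamma$. By Lemma 1.1(i),
$$\text{there are at most }C(s)d^{\lfloor s/2\rfloor}\text{ such excursions with given endpoints.}\tag{2.2}$$

**Lemma 2.1.** *Let $\Gamma$ be sparse and $A\subseteq\Gamma$ linear. Assume that $\Gamma$ contains no bypass of a subpath of $A$; this is automatic if $\Gamma$ is linear. Then $\mathbb P^\Gamma[\mathcal B_x(A)]\le q$ for all $x\in A$, where $q=C/d$. In particular,*
$$W(\sigma)=e^{-u(|\sigma|+1)}(1+O(\delta))\quad\text{for induced }\sigma\text{ with }|\sigma|\le M+1.\tag{2.3}$$

*Proof.* Let $S$ be a set of $s\le R$ points outside $\Gamma$. By (1.1) and (2.1), $\operatorname{cap}(\Gamma\cup S)-\operatorname{cap}(\Gamma)\ge s-C/d$. Hence $\mathbb P^\Gamma[S\subseteq\mathcal V^u]\le Cd^{-s}$. On $\mathcal B_x(A)$ there is a vacant excursion from $\Gamma$ with at most $R$ steps and with endpoints in $\Gamma\cap\Lambda_x$. Summing with (2.2) gives the bound $C/d$. Then (2.3) follows from Lemma 1.1(iv). ∎

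The next lemma controls the effect of adding trajectories.

**Lemma 2.2.** *Let $J$ be sparse, and let $n_J(w)$ be the number of $x\in J$ such that the trajectory $w$ meets $\Lambda_x$. For $x\in J$, let $\mathcal B_x$ be a decreasing event depending only on the trajectories meeting $\Lambda_x$, and put $\mathcal N=\bigcap_{x\in J}\mathcal B_x^c$. Let $\omega_1,\omega_2$ be independent Poisson processes with intensities $\nu_1,\nu_2\le u\nu$, such that $P[\omega_1\in\mathcal B_x]\le2q$ for all $x\in J$. Then*
$$1\le\frac{P[\omega_1+\omega_2\in\mathcal N]}{P[\omega_1\in\mathcal N]}\le\exp\int(e^{4qn_J}-1)\,d\nu_2.\tag{2.4}$$
*Moreover, for all $x,y\in\mathbb Z^d$,*
$$\int e^{4qn_J}1\{w\text{ visits }y\}\,d\nu\le C,\qquad u\int e^{4qn_J}1\{w\text{ meets }\Lambda_x\text{ and }\Lambda_y\}\,d\nu\le C\psi(x-y).\tag{2.5}$$

*Proof.* The lower bound in (2.4) is monotonicity. For the upper bound, condition on $\omega_2$, and let $J_2$ be the set of $x\in J$ such that $\omega_2$ meets $\Lambda_x$. If $\omega_1+\omega_2\in\mathcal N$, then $\omega_1\in\bigcap_{x\in J\setminus J_2}\mathcal B_x^c$. By FKG, this event has probability at most $(1-2q)^{-\#J_2}P[\omega_1\in\mathcal N]$. Since $\#J_2\le\sum_{w\in\omega_2}n_J(w)$, the formula for the Laplace functional of $\omega_2$ gives (2.4).

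By (2.1), the mean of $n_J$ for a simple random walk is at most $C$, uniformly in the starting point. A single step increases the count by at most $M+2$. The strong Markov property then shows that $n_J\ge Ck$ has probability at most $2^{-k}$. Hence $E_z^\pm[e^{8qn_J}]\le C$ for all $z$, which gives the first bound in (2.5). For the second, sum over $x'\in\Lambda_x$ and $y'\in\Lambda_y$, and use Cauchy–Schwarz with $P^\pm_{x'}[w\text{ visits }y']\le2g(x'-y')$. ∎

**Proposition 2.3.** *Let $A,A'$ be disjoint linear sets whose union $\Gamma$ is sparse, and write $I=I(A,A')$. Then*
$$\mathbb P[\mathcal E(A)\cap\mathcal E(A')]\le W(A)W(A')e^{CI}.\tag{2.6}$$
*If $\Gamma$ is linear, then*
$$W(\Gamma)=W(A)W(A')e^{O(I)}.\tag{2.7}$$

*Proof.* If $\Gamma$ contains a bypass of a subpath of $A$ or of $A'$, the left side of (2.6) vanishes. So we may assume that Lemma 2.1 applies to both sets. We prove three comparisons.

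First, $u\operatorname{cap}(\Gamma)=u\operatorname{cap}(A)+u\operatorname{cap}(A')+O(I)$, by (1.1).

Second, $\mathbb P^A[\mathcal N(A)]=\mathbb P^\Gamma[\mathcal N(A)]e^{O(I)}$, and likewise for $A'$. To see this, apply (2.4) with $J=A$, with $\omega_1$ of law $\mathbb P^\Gamma$, and with $\omega_2$ made of the trajectories that meet $A'$ and avoid $A$. Since $e^t-1\le te^t$, the exponent in (2.4) is at most
$$4qu\sum_{x\in A,\,y\in A'}\int e^{4qn_A}1\{w\text{ meets }\Lambda_x\text{ and visits }y\}\,d\nu.$$
By (2.5), this is at most $CI$.

Third,
$$\mathbb P^\Gamma[\mathcal N(A)\cap\mathcal N(A')]=\mathbb P^\Gamma[\mathcal N(A)]\,\mathbb P^\Gamma[\mathcal N(A')]\,e^{O(I)}.$$
The lower bound is FKG. For the upper bound, let $A_0$ be the set of points of $A$ at distance more than $L$ from $A'$, and put $\mathcal N_0=\bigcap_{x\in A_0}\mathcal B_x(A)^c$. By FKG,
$$\mathbb P^\Gamma[\mathcal N_0]\le(1-q)^{-\#(A\setminus A_0)}\mathbb P^\Gamma[\mathcal N(A)]\le e^{CI}\mathbb P^\Gamma[\mathcal N(A)].$$
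Under $\mathbb P^\Gamma$, write $\omega=\omega_1+\omega_2$, where $\omega_2$ consists of the trajectories meeting both $\bigcup_{x\in A_0}\Lambda_x$ and $\bigcup_{y\in A'}\Lambda_y$. For each $z\in A_0\cup A'$, (2.5) and (2.1) show that $\omega_2$ misses $\Lambda_z$ with probability at least $1/2$. So the bypass event at $z$ has probability at most $2q$ for $\omega_1$. Lemma 2.2, with $J=A_0\cup A'$, now gives
$$\mathbb P^\Gamma[\mathcal N_0\cap\mathcal N(A')]\le e^{CI}P[\omega_1\in\mathcal N_0\cap\mathcal N(A')].$$
For $\omega_1$ the two events are independent, since they depend on disjoint sets of trajectories. Both are increasing, so the third comparison follows.

Together, the three comparisons give $\mathbb P[\mathcal E(A)\cap\mathcal E(A')]=W(A)W(A')e^{O(I)}$, and hence (2.6).

Suppose now that $\Gamma$ is linear. The additional conditions in $\mathcal N(\Gamma)$ concern subpaths of at most $T$ steps that contain an edge between $A$ and $A'$. These subpaths have at most $CI/\delta$ endpoints in total. By Lemma 2.1 and FKG under $\mathbb P^\Gamma$, imposing the additional conditions costs a factor at least $(1-q)^{CI/\delta}\ge e^{-CI}$. This proves (2.7). ∎

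**Corollary 2.4.** *Let $\sigma_1,\dots,\sigma_r$ be disjoint subpaths of a sparse linear set, each with at most $m$ steps. Suppose that each has at most $C$ points within distance $L$ of the others. Then*
$$2^{-r}\le\frac{W(\sigma_1\cup\dots\cup\sigma_r)}{W(\sigma_1)\cdots W(\sigma_r)}\le2^r.$$

*Proof.* By (2.1), $\sum_{i<j}I(\sigma_i,\sigma_j)\le Cr\delta$. Apply (2.7) repeatedly. ∎

## 3. A Markov chain for the weights

For a path $\gamma$ with $n$ steps, put $j^-=\max(j-M-1,0)$ and
$$\widetilde W(\gamma)=W(\{\gamma_0\})\prod_{j=1}^n\frac{W(\gamma[j^-,j])}{W(\gamma[j^-,j-1])}.\tag{3.1}$$
We set $\widetilde W(\gamma)=0$ if some $\gamma[j^-,j]$ is not induced. Otherwise, every factor in (3.1) equals $e^{-u}(1+O(\delta))$, by (2.3).

We will use the theorem of Kotecký and Preiss [9] in the following form. Consider a finite family of polymers $X$ with activities $\zeta(X)$, and write $X\nsim X'$ for incompatibility. Suppose that $\alpha,\beta\ge0$ satisfy
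$$\sum_{X'\nsim X}|\zeta(X')|e^{\alpha(X')+\beta(X')}\le\alpha(X)\quad\text{for every }X.$$
Then the logarithm of the partition function is a sum of terms $\varphi(\mathcal C)$ over clusters, that is, sets of polymers connected under $\nsim$. Each $\varphi(\mathcal C)$ depends only on the activities of the polymers of $\mathcal C$, and
$$\sum_{\mathcal C\nsim X}|\varphi(\mathcal C)|\exp\Big\{\sum_{X'\in\mathcal C}\beta(X')\Big\}\le\alpha(X).$$

**Proposition 3.1.** *If $\gamma$ is good, then $W(\gamma)=\widetilde W(\gamma)(1+O(1/m))$.*

*Proof.* Write $\omega=\omega_1+\omega_2$, where $\omega_2$ consists of the trajectories that meet $\Lambda_{\gamma_i}$ and $\Lambda_{\gamma_{i'}}$ for some $i,i'$ with $|i-i'|\ge T$. By goodness and (2.5), its intensity satisfies $\int e^{4qn_\gamma}d\nu_2\le Cm^{-3}$.

For $s\le t$, let $F(s,t)=\log P[\omega_1\in\mathcal E(\gamma[s,t])]$. Let $P_{s,t}$ be the law of $\omega_1$ conditioned to avoid $\gamma[s,t]$, and write $\mathcal B_i=\mathcal B_{\gamma_i}(\gamma[s,t])$. Since $\omega_2$ is empty with probability at least $1/2$, we have $P_{s,t}[\mathcal B_i]\le2q$. Lemma 2.2 then gives
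$$\log W(\gamma[s,t])=F(s,t)+O(m^{-3}).$$
The product (3.1) has at most $m$ ratios. It thus suffices to show that, for $j>M+1$,
$$F(0,j)-F(0,j-1)-F(j^-,j)+F(j^-,j-1)=O(m^{-2}).\tag{3.2}$$

We have
$$F(s,t)=-\nu_1(w\text{ meets }\gamma[s,t])+\log P_{s,t}\Big[\bigcap_{s\le i\le t}\mathcal B_i^c\Big].$$
The first term cancels in (3.2), because a trajectory of $\omega_1$ that visits $\gamma_j$ avoids $\gamma[0,j^-]$.

For the second term, call a nonempty set $X$ of indices a polymer if its consecutive elements differ by less than $T$. Two polymers are compatible if their distance is at least $T$. Events $\mathcal B_i$ attached to compatible polymers depend on disjoint sets of trajectories. By inclusion–exclusion, $P_{s,t}[\bigcap\mathcal B_i^c]$ is therefore the partition function with activities
$$\zeta(X)=(-1)^{\#X}P_{s,t}\Big[\bigcap_{i\in X}\mathcal B_i\Big]\,1\{X\subseteq[s,t]\}.$$
These satisfy $|\zeta(X)|\le(2q)^{\#X/T}$. At most $(2T)^k$ polymers of size $k$ contain a given index. So the Kotecký–Preiss condition holds with $\alpha(X)=\#X$ and $\beta(X)=\#X(\log d)/(2T)$.

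The activity $\zeta(X)$ depends on $s,t$ only through $[s,t]\cap[\min X-T,\max X+T]$. Hence a cluster cancels in (3.2) unless it contains both an index less than $j^-+T$ and an index at least $j-T$. Such a cluster has total size at least $(M-2T)/T$, and it is incompatible with the polymer $\{j-T,\dots,j\}$. These clusters contribute at most $Cd^{-(M-2T)/(2T^2)}\le m^{-2}$. ∎

We now introduce a transfer matrix. A *state* is an induced path with at most $M$ steps, up to translation. Given a state $s$ and a unit vector $e$, let $se$ be the path extended by the step $e$. If $se$ is induced, we allow a transition of weight $W(se)/W(s)$ from $s$ to the state formed by the last (at most $M$) steps of $se$. Let $\lambda=\lambda(u)$ be the spectral radius of this finite nonnegative matrix, and let $h\ge0$ be a corresponding right eigenvector with maximum $1$.

The path $se$ is induced whenever $e$ uses a coordinate not used by $s$. By (2.3), every row sum is $De^{-u}(1+O(\delta))$, and hence so is $\lambda$.

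Iterate the eigenvalue equation $M$ times, starting from a state $s$. All but a proportion $O(1/d)$ of the $D^M$ step sequences are allowed. Each allowed sequence has weight $e^{-uM}(1+O(\delta))$ and ends in a state that does not depend on $s$. So $h(s)$ is independent of $s$ up to $O(\delta)$, which means that $h=1+O(\delta)$.

Multiplying the weight of each transition $s\to s'$ by $h(s')/(\lambda h(s))$ defines a Markov chain. Each of its allowed steps has probability $(1+O(\delta))/D$. Let $\kappa$ be the law of the resulting path, started in the state with no steps. Thus $\kappa(\gamma)$ is the probability that the first steps are those of $\gamma$. If $s$ is the final state of $\gamma$, then
$$\widetilde W(\gamma)=W(\{0\})\,h(\text{initial state})\,\lambda^{|\gamma|}\kappa(\gamma)/h(s)\asymp d^{-1}\lambda^{|\gamma|}\kappa(\gamma).\tag{3.3}$$
Since the memory is bounded, every induced path satisfies
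$$\kappa(\gamma)\le2\,\kappa(\gamma[0,i])\,\kappa(\gamma[i,|\gamma|]).\tag{3.4}$$

From any two states, the laws of the state $M$ steps later are at total variation distance $O(\delta)$. So for $n\ge KM$, the laws of the states at times $n$ and $n+1$ are at distance $O(\delta^K)$. Let $\widetilde Z_n$ be the sum of $\widetilde W$ over the $n$-step paths from $0$. By (3.3),
$$\widetilde Z_{n+1}/\widetilde Z_n=\lambda\,(1+O(\delta^K))\qquad\text{for }n\ge KM.\tag{3.5}$$

Let $(\mathcal F_t)$ be the filtration of the path. Each step has conditional probability at most $2/D$, so Lemma 1.1(i) gives
$$\kappa[\gamma_{t+k}=y\mid\mathcal F_t]\le C(k)d^{-k/2}.\tag{3.6}$$

**Lemma 3.2.** *For $T\le j\le m$, let $S_j$ be an $\mathcal F_{j-T}$-measurable set of at most $(m+1)(D+1)^{4L}$ points. Let $N$ be the number of $j$ with $\gamma_j\in S_j$. Then $\kappa[N\ge1]\le1/m$, and $E_\kappa[e^{aN}]\le2$ for each fixed $a$.*

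*Proof.* By (3.6) and the choice of $T$, we have $\kappa[\gamma_j\in S_j\mid\mathcal F_{j-T}]\le m^{-2}$. This gives the first claim. Hölder's inequality over the residue classes modulo $T$ gives $E_\kappa[e^{aN}]\le(1+e^{aT}m^{-2})^m\le2$. ∎

Call $j$ a *return* if $|\gamma_j-\gamma_i|\le4L$ for some $i\le j-T$. Lemma 3.2 applies to the number of returns. Under $\kappa$, a path of at most $m$ steps without returns is good, because $M\ge T$.

## 4. The upper bound

Let $Z_n$ be the sum of $W(\gamma)$ over the induced $n$-step paths from $0$.

**Proposition 4.1.** *If $\lambda(u)\le1-d^{-K}$, then $u_*\le u+d^{-d/4}$.*

*Proof.* Suppose that $\mathcal V^u$ connects $0$ to a point $x$ with $|x|\ge m$. Take the $\prec$-first vacant self-avoiding path from $0$ to $x$. It is a shortest vacant path, so it is induced. None of its subpaths has a vacant bypass, since substituting the bypass would produce an earlier vacant path. Considering its first $m$ steps, we see that the probability of such a connection is at most $Z_m$. By Proposition 1.2, it suffices to prove that
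$$Z_m\le C\lambda^m,\tag{4.1}$$
because $\lambda^m\le\exp(-d^{K+2})$.

Let $\gamma$ be induced, with $m$ steps and $N$ returns. Call an index $i$ *crowded* if $|\gamma_i-\gamma_j|\le2L$ for some $j$ with $|i-j|\ge T$. Let $b$ be the number of crowded indices.

If $i$ is crowded and is not a return, then $\gamma_i$ is within $2L$ of $\gamma_j$ for some return $j$. For a given $j$, the points $\gamma_i$ of this kind are within $4L$ of each other. Their indices are not returns, so they differ by less than $T$. Therefore $b\le(T+1)N$.

Let $A$ be the set of points with uncrowded index. It is sparse and linear. Its components $\sigma_1,\dots,\sigma_r$ are good paths, with $r\le b+1$, and they satisfy the hypothesis of Corollary 2.4. By (1.1), (2.1) and Lemma 1.1(v) applied to $\gamma\setminus A$,
$$\operatorname{cap}(\gamma)-\operatorname{cap}(A)\ge b\,(1-Cd^{-1/4}).$$
Since $\mathcal N(A)$ is increasing, $\mathbb P^\gamma[\mathcal N(A)]\le\mathbb P^A[\mathcal N(A)]$. With Corollary 2.4 and Proposition 3.1, we obtain
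$$W(\gamma)\le e^{-u(\operatorname{cap}(\gamma)-\operatorname{cap}(A))}W(A)\le(C/d)^b\,4^r\prod_{i=1}^r\widetilde W(\sigma_i).$$

All factors of $\widetilde W(\gamma)$ in (3.1) are of order $1/d$. They agree with those of the $\widetilde W(\sigma_i)$, except at the crowded indices and at the first $M+1$ indices of each $\sigma_i$. Hence
$$W(\gamma)\le C^{b+1}\widetilde W(\gamma)\le Ce^{CN}\lambda^m\kappa(\gamma).$$
Summing over $\gamma$ and using Lemma 3.2 proves (4.1). ∎

## 5. The lower bound

This section is devoted to the following statement. We assume throughout that $\lambda\ge1+d^{-K}$.

**Proposition 5.1.** *If $\lambda(u)\ge1+d^{-K}$, then $u\le u_*$.*

We build long paths from good pieces lying in disjoint slabs. A path is a *bridge* if the first coordinate of each of its points lies between those of its endpoints, equality being allowed. Its *height* is the total increment of the first coordinate.

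**Lemma 5.2.** *There are integers $\ell\in[\sqrt m/3,m]$ and $H$ such that the set $\mathfrak B$ of good bridges from $0$, with $\ell$ steps and height $H$, satisfies $\kappa(\mathfrak B)\ge cm^{-3}$.*

*Proof.* Every $m$-step path contains a bridge with at least $\sqrt m/3$ steps. Indeed, suppose first that the first coordinate oscillates by at least $\sqrt m$. Then we take the part between a minimum and a maximum.

Otherwise we use the decomposition of Hammersley and Welsh [5]. Starting from a time of global minimum, cut at the last subsequent maximum, then at the last subsequent minimum, and so on. Do the same backward in time. The pieces are bridges. On each side, their absolute heights decrease strictly from the second piece on. So there are at most $2\sqrt m+4$ pieces, and one of them is long enough.

By Lemma 3.2, the $m$-step path is good with $\kappa$-probability at least $1/2$. There are at most $Cm^3$ choices for the two times delimiting the bridge and for its height. One choice therefore has probability at least $cm^{-3}$, and (3.4) gives the claim. ∎

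We assume that $H\ge0$. Otherwise $e_1$ is replaced by $-e_1$ below.

The next lemma bounds the total effect of overlaps with a fixed good path $\beta$. Any good path $\beta'$ decomposes as a concatenation
$$\beta'=\tau_0\,\sigma_1\,\tau_1\cdots\sigma_r\,\tau_r,\qquad r\ge0,\tag{5.1}$$
where the $\sigma_i$ are its maximal subpaths contained in $\beta$, possibly single points. Consecutive pieces share an endpoint, and $\tau_0,\tau_r$ may have no steps.

Call $\beta'$ *admissible* if $|\tau_i|>R$ for $1\le i\le r-1$. Let $\chi(\beta')$ be the number of points of $\beta'\setminus\beta$ within distance $L$ of $\beta$, and put
$$\Psi(\beta')=1\{\beta'\text{ admissible}\}\;e^{\chi(\beta')}\prod_{i=1}^r\frac2{W(\sigma_i)}.$$

**Lemma 5.3.** *Uniformly in $\beta$, $x$ and $y$, the sum of $\kappa(\beta')\Psi(\beta')$ is at most*

(i) *$d^C$, over all good paths starting at $x$;*

(ii) *$d^{-a}$, for any fixed $a$, over the good $\ell$-step paths from $x$ to $y$;*

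(iii) *$d^C\,\#S$, over the good paths with arbitrary starting point that meet $S$, for any finite set $S$ containing the $L$-neighborhood of $\beta$.*

*Proof.* Let $\bar\chi(\tau)$ be the number of times at which $\tau$ is within distance $L$ of $\beta$. For $t\le m$, let $F_t(x,y)$ be the sum of $\kappa(\tau)e^{\bar\chi(\tau)}$ over the $t$-step paths from $x$ to $y$. Lemma 3.2, and then (3.6) applied to the last $k$ steps, give
$$\sum_yF_t(x,y)\le C,\qquad F_t(x,y)\le C(k)d^{-k/2}\quad\text{for }t\ge k.\tag{5.2}$$
By Proposition 3.1 and (3.3), $\kappa(\sigma_i)/W(\sigma_i)\le Cd\lambda^{-|\sigma_i|}$. So (3.4) yields
$$\kappa(\beta')\Psi(\beta')\le(Cd)^r\prod_{i=1}^r\lambda^{-|\sigma_i|}\prod_{i=0}^r\kappa(\tau_i)e^{\bar\chi(\tau_i)}.$$

Each $\sigma_i$ is determined by its endpoints on $\beta$, so there are at most $(m+1)^2$ choices for it. Once the $\sigma_i$ are chosen, we sum over the $\tau_i$ using (5.2). Each of $\tau_0,\tau_r$ contributes at most $Cm$. Each intermediate $\tau_i$ has prescribed endpoints and more than $R$ steps, so it contributes at most $Cmd^{-R/2}$. Since $dm^3d^{-R/2}=d^{-2}$, the paths with a given $r\ge1$ contribute at most
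$$(Cdm^2)^r(Cmd^{-R/2})^{r-1}(Cm)^2\le Cdm^4\,d^{-(r-1)}.\tag{5.3}$$
The paths with $r=0$ contribute at most $Cm$. This proves (i).

For (ii), fix an integer $k$. By (5.3), the terms with $r>k$ contribute at most $d^{C-k}$. If $r\le k$, one of the pieces in (5.1) has at least $\ell/(2k+1)$ steps.

If this piece is some $\sigma_i$, we gain the factor $\lambda^{-\ell/(2k+1)}\le e^{-d/C(k)}$. If it is some $\tau_i$, both its endpoints are prescribed, and (5.2) bounds its contribution by $C(k)md^{-k}$. Altogether the sum is at most $C(k)d^{C-k}$, where the exponent $C$ does not depend on $k$. Taking $k$ large proves (ii).

For (iii), split $\beta'$ at its first visit to $S$, made at time $t$ and at the point $z$. The value of $\Psi$ depends only on the second part. By translation invariance, the $\kappa$-weights of all $t$-step paths ending at $z$ sum to $1$. Now apply (3.4) and (i), and sum over $t$ and $z$. ∎

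*Proof of Proposition 5.1.* **Step 1: random paths.** A *connector* consists of $2L$ steps $e_1$, then the eight steps $\pm e_2,\dots,\pm e_9$, and then $2L$ further steps $e_1$. The eight signs are independent and uniform.

Starting at $0$, concatenate alternately independent bridges with law $\kappa(\,\cdot\mid\mathfrak B)$ and independent connectors. The $k$th *unit* consists of the $k$th bridge and the interior points of the following connector. Let $\mu$ be the law of the union $\gamma$ of the first $n$ units.

The first coordinate of a point determines the bridge or connector to which it can belong, in the same way for every $\gamma$. Distinct bridges are at distance at least $4L$. It follows that $\gamma$ is an induced path, and that the union of two such paths is sparse. Put
$$Y_n=\sum_\gamma\mu(\gamma)\frac{1_{\mathcal E(\gamma)}}{W(\gamma)},\qquad\text{so that }\mathbb E[Y_n]=1.$$
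We will show that $\mathbb E[Y_n^2]\le d^C$ for all $n$. Then $\mathbb P[Y_n>0]\ge d^{-C}$ for all $n$. So the vacant component of $0$ is infinite with positive probability, and $u\le u_*$.

**Step 2: comparing two paths.** Fix $\gamma$, with bridges $\beta_k$ starting at $x_k$. Let $\gamma'$ have law $\mu$, with units $U_k$ and bridges $\beta'_k$ starting at $X_k$. We write $E$ for expectation over $\gamma'$, and we decompose $\beta_k'$ as in (5.1), relative to $\beta_k$.

If $\mathcal E(\gamma)\cap\mathcal E(\gamma')$ is nonempty, then every $\beta'_k$ is admissible. Indeed, suppose that an intermediate piece $\tau_i$ has at most $R$ steps. Since $\beta_k$ is good, the subpath $\sigma$ of $\beta_k$ with the same endpoints has fewer than $T$ steps. Either $\tau_i\prec\sigma$, and $\tau_i$ is a bypass of $\sigma$; or $\sigma\prec\tau_i$, and $\sigma$ is a bypass of $\tau_i$. Both paths are vacant on $\mathcal E(\gamma)\cap\mathcal E(\gamma')$, which is a contradiction.

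Put $A'=\gamma'\setminus\gamma$. By (2.6) and (2.7),
$$\mathbb P[\mathcal E(\gamma)\cap\mathcal E(\gamma')]\le W(\gamma)W(A')e^{CI(\gamma,A')},\qquad W(\gamma')\ge W(A')\,W(\gamma\cap\gamma')\,e^{-CI(\gamma,A')}.$$

Divide $\gamma\cap\gamma'$ into *pieces*: the paths $\sigma_i$ of all the bridges, and the common interior points of connectors, taken one by one. Corollary 2.4 applies to these pieces. Indeed, a point of some $\sigma_i$ within distance $L$ of another piece is either within $T$ steps of an end of $\sigma_i$, or within distance $L$ of one of the two adjacent connectors. Therefore
$$\frac{\mathbb P[\mathcal E(\gamma)\cap\mathcal E(\gamma')]}{W(\gamma)W(\gamma')}\le\prod_{k=1}^n(1+V_k),\tag{5.4}$$
where
$$V_k=\Big(1\{\beta_k'\text{ admissible}\}\;e^{CI(\gamma,U_k\setminus\gamma)}\prod_{\text{pieces }\sigma\subseteq U_k}\frac2{W(\sigma)}-1\Big)_+.$$
Since $\gamma$ is fixed, $V_k$ is a function of $U_k$.

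At most $T\chi(\beta'_k)+C$ pairs in $\gamma\times(U_k\setminus\gamma)$ are at distance at most $L$. Each of the at most $4L+7$ common connector points contributes a factor at most $Cd$. With (2.1), this gives
$$V_k\le d^C\,\Psi(\beta'_k).\tag{5.5}$$
If $U_k$ is at distance more than $r\ge L$ from $\gamma$, then (2.1) gives
$$V_k\le Cr^{-9},\qquad\text{and }V_k\le d^{-a}\text{ if }r\ge C(a).\tag{5.6}$$

**Step 3: two estimates on the $V_k$.** The first is
$$E[V_{k+j}\mid X_k]\le d^C(1+j)^{-4},\qquad j\ge0.\tag{5.7}$$
By (5.5) and Lemmas 5.2 and 5.3(i), $E[V_k\mid X_k]\le d^C$.

Units have at most $2m$ points and advance in the first coordinate. So if $|X_k-x_k|>m^2$, then $U_k$ is at distance at least $|X_k-x_k|/(9m)$ from $\gamma$. With (5.6), we obtain in all cases
$$E[V_k\mid X_k]\le d^C(1+|X_k-x_k|)^{-9}.$$
Thanks to the random signs, the projection of $X_{k+j}-X_k$ on the coordinates $2,\dots,9$ takes any given value with probability at most $C(1+j)^{-4}$. Since $(1+|z|)^{-9}$ is summable over $\mathbb Z^8$, (5.7) follows.

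The second estimate is that, for each fixed $a$,
$$E[V_kV_{k'}\mid X_k]\le d^{-a},\qquad k<k'.\tag{5.8}$$
Consider the measure $x\mapsto E[V_k;X_{k'}=x\mid X_k]$. Its total mass is at most $d^C$. Its largest atom $\eta$ is smaller than any fixed power of $1/d$. This follows from (5.5) and Lemma 5.3(ii), because the displacement from the end of $\beta'_k$ to $X_{k'}$ is independent of $\beta'_k$.

Fix $b$, and then a large $\rho=C(b)$. Let $S$ be the set of points within distance $\rho$ of $\gamma$ and within distance $L$ of the slab reserved for the $k'$th bridge. Then $\#S\le d^{C(b)}$. If $\beta'_{k'}$ avoids $S$, then $V_{k'}\le d^{-b}$ by (5.6). If it meets $S$, we use (5.5) and Lemma 5.3(iii). This gives
$$E[V_kV_{k'}\mid X_k]\le d^{C-b}+\eta\,d^C\,\#S.$$
Choosing $b$ large proves (5.8).

**Step 4: conclusion.** Applying (5.7) twice, for $k_0\le k<k'$, we find
$$E[V_kV_{k'}\mid X_{k_0}]\le d^C(1+k-k_0)^{-4}(k'-k)^{-4}.$$
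Take the geometric mean of this bound and (5.8), with $a$ large. We obtain, uniformly in $k_0$, $X_{k_0}$, $n$ and $\gamma$,
$$\sum_{k_0\le k<k'}E[V_kV_{k'}\mid X_{k_0}]\le\tfrac12,\qquad\sum_{k\ge k_0}E[V_k\mid X_{k_0}]\le d^C.$$

Now expand the product in (5.4), and sum over the indices two at a time using the Markov property. The terms with $2i$ factors contribute at most $2^{-i}$. Those with $2i+1$ factors contribute at most $d^C2^{-i}$. Hence $E\prod_k(1+V_k)\le d^C$. Averaging over $\gamma$ gives $\mathbb E[Y_n^2]\le d^C$. ∎

## 6. Denouement

It remains to expand $\lambda$. We do so by expressing it through paths of bounded length.

Let $n$ be $KM$ or $KM+1$. Among the $n$-step paths, those having a return form a proportion at most $1/m$. On them, $W$ (when defined) and $\widetilde W$ are $O(d^{-n-1})$. Every other path is either good, or contributes to neither $Z_n$ nor $\widetilde Z_n$. Hence Proposition 3.1 gives $Z_n=\widetilde Z_n(1+O(1/m))$.

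Write $u=\log D+v$. By (2.3) and (3.5),
$$DZ_n=e^{-(n+1)v}(1+O(\delta)),\qquad\lambda=\frac{Z_{KM+1}}{Z_{KM}}\,(1+O(\delta^K)).\tag{6.1}$$

*Proof of Theorem 0.1.* For a family $\mathcal Q$ of bypasses of subpaths of $\gamma$, let $A(\gamma,\mathcal Q)$ be the union of $\gamma$ and the members of $\mathcal Q$. By inclusion–exclusion and (0.1),
$$Z_n=\sum_\gamma\sum_{\mathcal Q}(-1)^{\#\mathcal Q}e^{-u\operatorname{cap}(A(\gamma,\mathcal Q))}.$$
By the Bonferroni inequalities, keeping only the terms with $\#\mathcal Q<r$ causes an error bounded by the sum of the absolute values of the terms with $\#\mathcal Q=r$.

Suppose that such a family adds $s$ points to $\gamma$. Then $r\le(n+1+s)^{R+1}$, so $s\ge2K$ once $r$ is a large enough constant. The new points can be added one excursion at a time. By (2.2), there are at most $Cd^{s/2}$ such families for a given $\gamma$. Each contributes $O(d^{-n-1-s})$. The truncation error in $DZ_n$ is therefore $O(d^{-K})$.

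We now group the remaining pairs $(\gamma,\mathcal Q)$ by the coordinates they use, as is customary in such expansions (cf. [7]). Deleting the unused coordinates, while keeping the order of the others, preserves the relation $\prec$. The result is one of finitely many *types*, and the list of types does not depend on $d$.

A type using $k$ coordinates occurs $\binom dk$ times. Its set $A=A(\gamma,\mathcal Q)$ is connected, so $k\le\#A-1$. Put
$$x=1/D,\qquad y=(\log D)/D,\qquad\text{so that }ux=y+vx.$$
By Lemma 1.1(iv), $\operatorname{cap}(A)=\#A+xP(x)+O(x^{K+1})$ for a polynomial $P$ with rational coefficients. Up to $O(\delta^K)$, the type contributes to $DZ_n$ the amount
$$\pm\,D^{1-\#A}\binom{D/2}{k}\exp\{-v\,\#A-(y+vx)P(x)\}.$$
The prefactor is a polynomial in $x$ with rational coefficients.

Thus $DZ_n=f_n(v,x,y)+O(\delta^K)$, where $f_n$ is an entire function with rational Taylor coefficients, independent of $d$. By (6.1), $f_n(v,0,0)=e^{-(n+1)v}$. Consequently, for $v$ near $0$,
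$$\log\lambda=G(v,x,y)+O(\delta^K),$$
where $G=\log(f_{KM+1}/f_{KM})$ is analytic near the origin, has rational Taylor coefficients, and satisfies $G(v,0,0)=-v$.

By the implicit function theorem, the equation $G=0$ has an analytic solution $v_0(x,y)$ with $v_0(0,0)=0$. Its Taylor coefficients $a_{ij}$ are rational. Let $C$ be large. At $v=v_0+C\delta^K$ we have $\lambda\le1-d^{-K}$, and at $v=v_0-C\delta^K$ we have $\lambda\ge1+d^{-K}$. Propositions 4.1 and 5.1 now give
$$u_*=\log D+v_0(x,y)+O(\delta^K)=\log D+\sum_{1\le i+j<K}a_{ij}\frac{(\log D)^j}{D^{i+j}}+O(\delta^K).$$
This is (0.3), with $Q_k(t)=\sum_{j\le k}a_{k-j,j}t^j$. These polynomials do not depend on $K$, by uniqueness of asymptotic expansions.

Finally, take $K=3$ and write $p=e^{-u}$. Lemma A.1 below, combined with (6.1), gives
$$\log\lambda=\log D-u+\frac{3u-2}D+\frac{4u-2}{D^2}-\frac p2\Big(1+\frac{5u+1}D\Big)-\frac78p^2+O(\delta^3).\tag{6.2}$$
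Put $t=\log D$, substitute $u=t+Q_1/D+Q_2/D^2$, and set the right side to zero. We find
$$Q_1=3t-\tfrac52,\qquad Q_2=\tfrac72Q_1+\tfrac32t-\tfrac{27}8=12t-\tfrac{97}8.\qquad∎$$

*Proof of Corollary 0.2.* By (0.1), $\mathbb P[0\in\mathcal V^{u_*}]=e^{-u_*/g(0)}$. Insert (0.3) with $K=2$, and use $1/g(0)=1-1/D+O(d^{-2})$. ∎

**Remark 6.1.** (1) The terms $3u/D$, $4u/D^2$ and $5u/D$ in (6.2) come from the difference between capacity and cardinality. If they are deleted, the equation $\log\lambda=0$ gives $p=D^{-1}+\frac52D^{-2}+\frac{31}4D^{-3}+\cdots$. This agrees with the expansion for Bernoulli site percolation in [6].

(2) Each $Q_k$ can be obtained by a finite enumeration. We have not controlled how the constants depend on $K$, so the proof says nothing about convergence or Borel summability of the series.

## Appendix

We compute the ratio in (6.1) to second order. Here $K=3$, $n=3M$ and $p=e^{-u}$.

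**Lemma A.1.** *$\log(Z_{n+1}/Z_n)$ is given by the right side of (6.2).*

*Proof.* Call a path *generic* if its steps use distinct coordinates. Among the induced $n$-step paths, a proportion $O(1/d)$ is not generic, and a proportion $O(d^{-2})$ uses fewer than $n-1$ coordinates.

Let $c_n$ be the number of induced $n$-step paths from $0$, and $k_n$ the capacity of a generic one. Let $N_n$ be the average of $\mathbb P^\gamma[\mathcal N(\gamma)]$ over the induced paths. By Lemma 1.1(iii), every induced path has capacity $k_n+O(d^{-2})$. Hence
$$Z_n=c_n\,e^{-uk_n}N_n\,(1+O(\delta^3)).$$
We treat the three factors in turn.

*Capacity.* Write $G_\gamma=\mathrm{Id}+\Delta$. Then $k_n=n+1-\langle1,\Delta1\rangle+\langle\Delta1,\Delta1\rangle+O(d^{-3})$. Up to $O(d^{-3})$, the entry $\Delta_{ij}$ is $D^{-1}+3D^{-2}$ for $|i-j|\le1$, is $2D^{-2}$ for $|i-j|=2$, and vanishes otherwise. So
$$k_{n+1}-k_n=1-3D^{-1}-4D^{-2}+O(d^{-3}).\tag{A.1}$$

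*Number of paths.* To extend an induced path, one must avoid the opposites of its last two steps. This excludes two steps, or only one if the last two steps are equal. The latter happens for a proportion $1/D+O(d^{-2})$ of the paths.

If the path ends with steps $(e,f,f',-e)$, the step $-f$ is also excluded. This too happens for a proportion $1/D+O(d^{-2})$. Any other exclusion requires at least two coincidences of coordinates, and so affects a proportion $O(d^{-2})$. Thus $c_{n+1}/c_n=D-2+O(d^{-2})$, that is,
$$\log(c_{n+1}/c_n)=\log D-2D^{-1}-2D^{-2}+O(d^{-3}).\tag{A.2}$$

*Bypasses of generic paths.* These are reorderings of the steps of a subpath, so their number is bounded. A bypass with one new point $z$ exchanges two consecutive steps. On average, half of the $n-1$ possible exchanges are bypasses.

Such a point $z$ has two neighbors on $\gamma$, so $\operatorname{cap}(\gamma\cup\{z\})-\operatorname{cap}(\gamma)=1-5/D+O(d^{-2})$. More generally, $s$ given new points are vacant under $\mathbb P^\gamma$ with probability $p^s(1+O(\delta))$. The average of $\mathbb P^\gamma[\mathcal N(\gamma)]$ over generic paths is therefore
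$$1-\tfrac{n-1}2\,p\,(1+5u/D)+a_np^2+O(\delta^3),$$
where $a_n$ is the same as if the sites were vacant independently with probability $p$.

To find $a_n$, consider independent sites and the $n!$ shortest paths between opposite corners of an $n$-dimensional unit cube, with both corners vacant. The $\prec$-first vacant path has no vacant bypass. Any other vacant path without a vacant bypass differs from it in at least three points. So $n!\,p^{n-1}a_np^2$ is the term of order $p^{n+1}$ in the probability that at least one of the paths is vacant.

In the inclusion–exclusion formula for this probability, two kinds of unions of paths have $n+1$ interior points.

- The paths vary at two nonconsecutive positions. There are $n!\binom{n-2}2/4$ such unions. Each is covered by two pairs, four triples and one quadruple of paths, so its coefficient is $-2+4-1=1$.
- The paths vary within a window of three steps. There are $n!(n-2)/6$ windows, and in each the six orderings correspond to the edges of a hexagon. Three consecutive edges have coefficient $-1+1=0$. Each of the three pairs of opposite edges has coefficient $-1$.

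Hence $a_n=\frac14\binom{n-2}2-\frac{n-2}2$.

*Bypasses of other paths.* By (2.2), bypasses with at least three new points have total probability $O(d^{-2})$. Those with two new points are bounded in number, because a three-step detour around a single edge is not a bypass. So
$$\mathbb P^\gamma[\mathcal N(\gamma)]=1-p\,b(\gamma)+O(\delta/d),$$
where $b(\gamma)$ counts the points $z$ such that $\gamma\cup\{z\}$ contains a bypass.

Consider paths using exactly $n-1$ coordinates. Given the positions and relative sign of the two parallel steps, the mean of $b(\gamma)$ is $(n-1)/2$, with two exceptions.

- Two consecutive steps are equal. This concerns a proportion $(n-1)/D+O(d^{-2})$ of all induced paths, and lowers the mean by $1/2$.
- Four consecutive steps are $(e,f,f',-e)$, starting at some point $z$. This concerns a proportion $(n-3)/D+O(d^{-2})$. Both $z+f$ and $z+f'$ give strictly shorter paths. The point $z+f$ is also the one produced by exchanging the first two steps, or the last two. So a mean contribution of $1$ is replaced by $2$, and the mean rises by $1$.

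Combining these computations,
$$N_n=1-\frac{n-1}2\,p\Big(1+\frac{5u}D\Big)+a_np^2-\frac{n-5}2\,\frac pD+O(\delta^3).$$
Since $a_n-(n-1)^2/8=(13-7n)/8$, it follows that
$$\log(N_{n+1}/N_n)=-\frac p2\Big(1+\frac{5u+1}D\Big)-\frac78p^2+O(\delta^3).\tag{A.3}$$
The lemma follows from (A.1), (A.2) and (A.3). ∎

## References

[1] Benjamini, I., Pemantle, R. and Peres, Y. (1998). Unpredictable paths and percolation. *Ann. Probab.* **26** 1198–1211.

[2] Cox, J. T. and Durrett, R. (1983). Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas. *Math. Proc. Cambridge Philos. Soc.* **93** 151–162.

[3] Drewitz, A. and Rodriguez, P.-F. (2015). High-dimensional asymptotics for percolation of Gaussian free field level sets. *Electron. J. Probab.* **20**. arXiv:1310.1041.

[4] Duminil-Copin, H., Goswami, S., Rodriguez, P.-F., Severo, F. and Teixeira, A. (2023). Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919.

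[5] Hammersley, J. M. and Welsh, D. J. A. (1962). Further results on the rate of convergence to the connective constant of the hypercubical lattice. *Quart. J. Math. Oxford* **13** 108–110.

[6] Heydenreich, M. and Matzke, K. (2022). Expansion for the critical point of site percolation: the first three terms. *Combin. Probab. Comput.* **31** 430–454.

[7] van der Hofstad, R. and Slade, G. (2005). Asymptotic expansions in $n^{-1}$ for percolation critical values on the $n$-cube and $\mathbb Z^n$. *Random Structures Algorithms* **27** 331–357.

[8] Kesten, H. (1990). Asymptotics in high dimensions for percolation. In *Disorder in Physical Systems* 219–240. Oxford Univ. Press.

[9] Kotecký, R. and Preiss, D. (1986). Cluster expansion for abstract polymer models. *Comm. Math. Phys.* **103** 491–498.

[10] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge Univ. Press.

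[11] Ráth, B. (2015). A short proof of the phase transition for the vacant set of random interlacements. *Electron. Commun. Probab.* **20**. arXiv:1407.8460.

[12] Sidoravicius, V. and Sznitman, A.-S. (2009). Percolation for the vacant set of random interlacements. *Comm. Pure Appl. Math.* **62** 831–858.

[13] Sznitman, A.-S. (2010). Vacant set of random interlacements and percolation. *Ann. Math.* **171** 2039–2087.

[14] Sznitman, A.-S. (2011). A lower bound on the critical parameter of interlacement percolation in high dimension. *Probab. Theory Related Fields* **150** 575–611.

[15] Sznitman, A.-S. (2011). On the critical parameter of interlacement percolation in high dimension. *Ann. Probab.* **39** 70–103.

[16] Teixeira, A. (2009). Interlacement percolation on transient weighted graphs. *Electron. J. Probab.* **14** 1604–1627.
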